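\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\av}{\operatorname{av}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}

\title{Vector-valued Lagrange interpolation and orthogonal series for doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"onig and Nielsen characterized the Banach spaces and the exponents $p$ for which the Marcinkiewicz--Zygmund inequalities hold at the zeros of Jacobi polynomials. We extend their theorem to the Gaussian nodes of every doubling measure. The admissible spaces are always the UMD-spaces. The admissible exponents form an open interval around $2$ or reduce to $p=2$, and a BMO-condition on the measure decides which. The first case includes all $A_\infty$-weights. We prove the corresponding expansion theorem and compute the interval for generalized Jacobi weights multiplied by any $h$ with $\log h\in\VMO$. Finally, the UMD-property is shown to be necessary for convergence in measure of Lagrange interpolation at arbitrary nodes.
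\end{abstract}

\section{Introduction and results}

Let $X\ne\{0\}$ be a real Banach space, $I=[-1,1]$ and $1/p+1/p'=1$. We write $\Pi_n(X)$ for the $X$-valued polynomials of degree at most $n$, and $\Pi_n=\Pi_n(\R)$. One calls $X$ a \emph{UMD-space} if
\[
Hf(x)=\text{p.v.}\int_\R\frac{f(s)}{x-s}\,ds
\]
is bounded on $L_p(\R;X)$ for one, and then for every, $1<p<\infty$. It is equivalent to ask this of the conjugate function on the circle $\T$, and $X$ is a UMD-space if and only if $X^*$ is; see \cite{Bo} and \cite[ch.~4, 5]{HNVW}.

A finite Borel measure $\mu\neq0$ on $I$ is \emph{doubling} if $\mu(2J\cap I)\le c\,\mu(J)$ for all intervals $J\subset I$, where $2J$ is the concentric interval of double length. Such a measure has full support and no atoms, but it may be singular. Let $p_n$ be its orthonormal polynomials, $t_1>\dots>t_n$ the zeros of $p_n$, and $\lambda_j>0$ the weights of the Gaussian formula
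\begin{equation}\label{gauss}
\int_I q\,d\mu=\sum_{j=1}^n\lambda_jq(t_j),\qquad q\in\Pi_{2n-1}.
\end{equation}
Our subject is the Marcinkiewicz--Zygmund inequality
\begin{equation}\label{MZ}
\Big(\int_I\|q\|^p\,d\mu\Big)^{1/p}\le C\Big(\sum_{j=1}^n\lambda_j\|q(t_j)\|^p\Big)^{1/p},\qquad q\in\Pi_{n-1}(X),
\end{equation}
with $C$ independent of $n$ and $q$. For $d\mu=(1-x)^\alpha(1+x)^\beta dx$, K\"onig and Nielsen \cite[Theorem 1]{KN} proved that \eqref{MZ} holds exactly when $X$ is a UMD-space, $1<p<\infty$ and
\begin{equation}\label{range}
-\tfrac34<(\alpha+1)\big(\tfrac12-\tfrac1p\big)<\tfrac14,\qquad
-\tfrac34<(\beta+1)\big(\tfrac12-\tfrac1p\big)<\tfrac14 .
\end{equation}
Both directions of their proof use the asymptotics of Jacobi polynomials, which have no counterpart for general doubling measures.

To state the extension, put $d(x,y)=|\arccos x-\arccos y|$, let $B(x,r)\subset I$ be the balls of this metric, and let
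\[
w_n(x)=\frac{\mu(B(x,1/n))}{|B(x,1/n)|},
\]
where $|\cdot|$ is Lebesgue measure. The \emph{cell} $I_j$ is the interval of points whose $d$-nearest node is $t_j$, and $\delta_j=|I_j|$. A \emph{step function} is a function constant on each cell. We denote the mean over $J$ with respect to a measure $\nu$ by $\av_{J,\nu}$, and the Lebesgue mean by $\av_J$. The classes $A_p$ and $\BMO$ are defined by the finiteness of
\[
[V]_p=\sup_J\,(\av_JV)(\av_JV^{1-p'})^{p-1},\qquad \|f\|_{\BMO}=\sup_J\av_J|f-\av_Jf|,
\]
with $J$ ranging over the subintervals of $I$, and $A_\infty=\bigcup_pA_p$. Let $P(\mu)$ be the set of those $1<p<\infty$ for which the step functions
\begin{equation}\label{Vp}
V_p=\lambda_j\,|p_n'(t_j)|^p\,\delta_j^{p-1}\quad\text{on }I_j
\end{equation}
satisfy $\sup_n[V_p]_p<\infty$.

\begin{theorem}\label{T1}
Let $\mu$ be a doubling measure and $1\le p\le\infty$.
\begin{itemize}
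\item[a)] There is $c=c(\mu)$ such that for all $n$ and $q\in\Pi_{2n}(X)$
\[
\Big(\sum_{j=1}^n\lambda_j\|q(t_j)\|^p\Big)^{1/p}\le c\Big(\int_I\|q\|^p\,d\mu\Big)^{1/p}.
\]
\item[b)] Inequality \eqref{MZ} holds if and only if $X$ is a UMD-space and $p\in P(\mu)$.
\item[c)] If
\begin{equation}\label{B}
\sup_n\|\log w_n\|_{\BMO}<\infty,
\end{equation}
then $P(\mu)$ is an open interval containing $2$. Otherwise $P(\mu)=\{2\}$. Condition \eqref{B} holds whenever $d\mu=w\,dx$ with $w\in A_\infty$.
\end{itemize}
\end{theorem}

Thus, for each doubling measure, \eqref{MZ} with $p=2$ characterizes UMD-spaces. Whether any other exponent is possible is decided by \eqref{B}, in which the orthogonal polynomials do not appear. Both alternatives in (c) occur. As a consequence, the Erd\H os--Tur\'an theorem \cite{ET} on $L_2$-convergence of Lagrange interpolation holds with an exponent $p>2$ for every $A_\infty$-weight (Proposition \ref{conv}). For general weights this is false, by Nevai's solution of a problem of Tur\'an \cite{N2}.

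For scalar polynomials and doubling weights, part (a) and the spacing of the nodes are due to Mastroianni and Totik \cite{MT1,MT2}. The scalar inequality \eqref{MZ} was obtained for Jacobi weights by Askey \cite{As}, and for generalized Jacobi weights by Xu \cite{Xu}, Mastroianni and Russo \cite{MR}, and V\'ertesi and Xu \cite{VX}. These papers also treat pairs of different weights, and they rely on pointwise bounds for $p_n$. In the recent work \cite{ACK} on general weights the inequality is taken as a hypothesis.

Muckenhoupt conditions on the function that generates the nodes go back, in the generality needed here, to Lyubarskii and Seip \cite{LS} for Paley--Wiener spaces and to Chui and Zhong \cite{CZ} for the circle. Proposition \ref{crit} below is a weighted vector-valued criterion of their kind. The main point of our proof is to use it first in the direction of necessity. By \eqref{gauss}, the scalar inequality for $p=2$ is an identity, so $V_2$ must satisfy the $A_2$-condition. This fact replaces the asymptotics.

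Let $Q_nf=\sum_{k<n}(\int fp_k\,d\mu)\,p_k$. The next result contains \cite[Theorem 2]{KN}.

\begin{theorem}\label{T2}
Let $\mu$ be a doubling measure and $1\le p<\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] $Q_nf\to f$ in $L_p(\mu;X)$ for every $f\in L_p(\mu;X)$.
\item[(2)] $X$ is a UMD-space, and both $p$ and $p'$ belong to $P(\mu)$.
\end{itemize}
In particular, for a UMD-space, (1) holds for some $p\ne2$ if and only if \eqref{B} holds.
\end{theorem}

The closest earlier work on rough weights known to us is by Alexis, Aptekarev and Denisov \cite{AAD}. For $A_2$-weights on $\T$ and $p$ near $2$, they obtained scalar $L_p$-bounds for the orthonormal polynomials and the partial sums. Together with Askey's duality argument, this gives the scalar case of \eqref{MZ} near $p=2$ when $w(\cos\theta)|\sin\theta|\in A_2(\T)$. That class is a proper part of $A_\infty$; it does not contain $w=1$. Among doubling measures, \eqref{B} is the exact condition.

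For a general measure we have no description of the endpoints of $P(\mu)$ simpler than \eqref{Vp}. They can, however, be computed for a large class. Let $\VMO$ be the closure of the Lipschitz functions in $\BMO$. It contains $C(I)$ as well as unbounded functions.

\begin{theorem}\label{T3}
Let $-1<s_1<\dots<s_l<1$, let $\alpha,\beta,\gamma_i>-1$, and
\[
d\mu=h(x)(1-x)^\alpha(1+x)^\beta\prod_{i=1}^l|x-s_i|^{\gamma_i}\,dx,\qquad\log h\in\VMO .
\]
Then $\mu$ is doubling, and $P(\mu)$ consists of the $1<p<\infty$ satisfying \eqref{range} and
$(\gamma_i+1)\,|\frac12-\frac1p|<\frac12$ for all $i$.
\end{theorem}

So Theorems 1 and 2 of \cite{KN} remain true, with the same exponents, if the Jacobi weight is multiplied by an arbitrary positive continuous function. The classical scalar results of Badkov \cite{Ba}, Nevai \cite{N1} and Xu \cite{Xu} assume a Dini condition on $h$. In \cite{VX}, $h^{\pm1}$ are bounded, and $h$ satisfies either the Dini condition or an $L_2$-H\"older condition of order $1/2$. The latter allows jumps, which Theorem \ref{T3} does not.

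K\"onig and Nielsen remark that their proof of the necessity of UMD applies to other orthogonal polynomials whose zeros are known precisely enough. In fact nothing need be known about the nodes.

\begin{theorem}\label{T4}
Let $T_n\subset I$ be arbitrary nonempty finite sets, let $L_n$ be Lagrange interpolation at $T_n$, and let $\Omega\subset I$ have positive Lebesgue measure. If $L_nf\to f$ in measure on $\Omega$ for every $f\in C(I;X)$, then $X$ is a UMD-space.
\end{theorem}

With Proposition \ref{conv}, this shows that $X$ is a UMD-space if and only if some system of nodes gives convergence in measure for all continuous $X$-valued functions.

\section{The interpolation inequalities}

We write $a\lesssim b$ for $a\le cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. The constants are independent of $n$ and of the indices, points and polynomials involved. The dependence of nodes, cells and weights on $n$ is suppressed. \emph{For functions depending on $n$, membership in $A_p$ or $\BMO$ is always meant uniformly in $n$.}

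We use the following facts for $1<p<\infty$ and $V\in A_p$. All constants depend on $V$ only through $[V]_p$. See \cite[ch.~II, IV]{GR}, and \cite{RRT} for the vector-valued statement; weights on $I$ are extended to $\R$ by repeated reflection.
\begin{itemize}
\item[(W1)] $\log V\in\BMO$.
\item[(W2)] There is $\eta>0$ such that $[V^se^f]_r\lesssim1$ whenever $|s-1|$, $|r-p|$ and $\|f\|_{\BMO}$ are at most $\eta$. (This combines the reverse H\"older, John--Nirenberg and H\"older inequalities.)
\item[(W3)] The Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L_p(V)$. If $X$ is a UMD-space, $H$ is bounded on $L_p(V;X)$.
\end{itemize}

Let $\varphi(x)=\sqrt{1-x^2}$. The formula for a difference of cosines gives
\begin{equation}\label{dist}
|x-y|\sim d(x,y)\,\big(\varphi(x)+d(x,y)\big).
\end{equation}
Hence $|B(x,2r)|\sim|B(x,r)|$, and a doubling measure $\nu$ is also doubling for $d$. In particular there is an integer $D\ge1$ with
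\begin{equation}\label{growth}
\nu(B(y,1/n))\lesssim(1+nd(x,y))^D\,\nu(B(x,1/n)).
\end{equation}
The first lemma is a maximal function estimate of Peetre type, as used by Dai \cite{Da}. For fixed $N\ge D$ put $q^*(x)=\max_y\|q(y)\|(1+nd(x,y))^{-N}$.

\begin{lemma}\label{L1}
Let $\nu$ be doubling and $q\in\Pi_{2n}(X)$. Then
\begin{align}
\|q(y)-q(z)\|&\lesssim n\,d(y,z)\,(1+nd(x,y))^Nq^*(x)\qquad\text{if }d(y,z)\le1/n,\label{bern}\\
q^*(x)&\lesssim\sup_y\,(1+nd(x,y))^{-N}\av_{B(y,1/n),\nu}\|q\|,\label{peetre}\\
q^*(x)^2\,\nu(B(x,1/n))&\lesssim\int_I\|q\|^2d\nu.\label{chr}
\end{align}
\end{lemma}

\begin{proof}
Let $T(\theta)=q(\cos\theta)$, and let $\psi$ be a real Schwartz function whose Fourier transform is $1$ on $[-2,2]$. Then $T'(\theta)=n^2\int_\R\psi'(n(\theta-s))T(s)\,ds$. Inserting
\[
\|T(s)\|\le q^*(x)(1+nd(x,\cos\theta))^N(1+n|\theta-s|)^N
\]
gives \eqref{bern}. Now average \eqref{bern} over $z\in B(y,\varepsilon/n)$. By doubling,
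\[
\|q(y)\|\le c_\varepsilon\av_{B(y,1/n),\nu}\|q\|+c\,\varepsilon\,(1+nd(x,y))^Nq^*(x).
\]
Choosing $c\varepsilon\le1/2$ we obtain \eqref{peetre}. The Cauchy--Schwarz inequality and \eqref{growth} then yield \eqref{chr}.
\end{proof}

Let $\ell_j(x)=p_n(x)/(p_n'(t_j)(x-t_j))$, $t_0=1$ and $t_{n+1}=-1$. For doubling weights the first two assertions of the next lemma are in \cite{MT1,MT2}. We include the proof, since singular measures are allowed here.

\begin{lemma}\label{L2}
We have $d(t_j,t_{j+1})\sim1/n$ for $0\le j\le n$. Moreover, for $1\le j\le n$, $\lambda_j\sim\mu(I_j)$ and $\ell_j\sim1$ on $I_j$.
\end{lemma}

\begin{proof}
Put $m(x)=\mu(B(x,1/n))$, $k=1+\lfloor(n-1)/D\rfloor$ and
$F(s)=\big(\frac{\sin(ks/2)}{k\sin(s/2)}\big)^{2D}$. For $x=\cos\theta$ define $r_x\in\Pi_{n-1}$ by $r_x(\cos s)=F(s-\theta)+F(s+\theta)$. Then $r_x(x)\ge1$ and $|r_x(y)|\lesssim(1+nd(x,y))^{-2D}$. By \eqref{growth} and \eqref{chr}, $\int r_x^2\,d\mu\sim m(x)$. From \eqref{chr} and \eqref{gauss} we get
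\[
\ell_j^*(t_j)^2\,m(t_j)\lesssim\int\ell_j^2\,d\mu=\lambda_j\le\int r_{t_j}^2\,d\mu\lesssim m(t_j).
\]
As $\ell_j^*(t_j)\ge1$, it follows that $\lambda_j\sim m(t_j)$ and $\ell_j^*(t_j)\sim1$. So by \eqref{bern}
\begin{equation}\label{lip}
|\ell_j(y)-1|\lesssim n\,d(y,t_j)\qquad\text{if }d(y,t_j)\le1/n.
\end{equation}
Since $\ell_j$ vanishes at the other nodes, these have distance $\gtrsim1/n$ from $t_j$. Also $\ell_1\ge1/2$ on a ball $B(t_1,c/n)$. This ball contains one of comparable radius on which $1-y\gtrsim n^{-2}$. Therefore
\[
\lambda_1(1-t_1)=\int(1-y)\ell_1(y)^2\,d\mu(y)\gtrsim n^{-2}\lambda_1,
\]
that is, $d(t_0,t_1)\gtrsim1/n$. The point $-1$ is treated in the same way. By \eqref{growth} and the separation just proved, for every $x\in I$,
\[
m(x)\sim\sum_j\lambda_jr_x(t_j)^2\lesssim m(x)\sum_j(1+nd(x,t_j))^{-3D}\lesssim\frac{m(x)}{1+n\min_{1\le j\le n}d(x,t_j)}.
\]
Thus every point is within distance $\lesssim1/n$ of a node. This proves the first two assertions. With \eqref{dist} we conclude that $\delta_j\sim\varphi(t_j)/n\sim\delta_{j+1}$ and
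\begin{equation}\label{geom}
|i-j|(\delta_i+\delta_j)\lesssim|t_i-t_j|\sim|x-t_j|\lesssim|i-j|^2\min(\delta_i,\delta_j),\qquad x\in I_i,\ i\ne j.
\end{equation}
Finally $\ell_j>0$ on $I_j$. By \eqref{lip}, $|(\log\ell_j)'(t_j)|\lesssim\delta_j^{-1}$. By \eqref{geom}, $|(\log\ell_j)''(x)|=\sum_{k\ne j}(x-t_k)^{-2}\lesssim\delta_j^{-2}$ on $I_j$. Taylor's formula gives $|\log\ell_j|\lesssim1$ there.
\end{proof}

Put $a_j=|p_n'(t_j)|\delta_j$. By Lemma \ref{L2},
\begin{equation}\label{pn}
|p_n|\lesssim a_j\ \text{ on }I_j,\qquad|p_n|\sim a_j\ \text{ at both endpoints of }I_j.
\end{equation}
In particular $a_j\sim a_{j+1}$.

Call positive numbers $(b_j)_{j=1}^n$ \emph{temperate} if $b_j\lesssim(1+|j-k|)^\kappa b_k$ for a fixed $\kappa$. Products and powers of temperate sequences are temperate, and so is $(\nu(I_j))$ for doubling $\nu$. Let $M_j(q)=\max_{I_j}\|q\|$. A ball $B(y,1/n)$ meets a bounded number of cells, each of $\nu$-measure comparable to its own. So \eqref{peetre} gives
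\[
M_j(q)\lesssim\sum_k(1+|j-k|)^{-N}\av_{I_k,\nu}\|q\|.
\]
Taking $N\ge\kappa+2$ and using Young's inequality, we find for temperate $(b_j)$
\begin{equation}\label{fwd}
\big\|(b_jM_j(q))_j\big\|_{\ell_p}\lesssim\big\|(b_j\av_{I_j,\nu}\|q\|)_j\big\|_{\ell_p},\qquad q\in\Pi_{2n}(X),
\end{equation}
uniformly in $1\le p\le\infty$.

A \emph{block} is a union of consecutive cells. An interval that meets three or more cells contains a neighbour of each of the two outer ones, and so lies in a block of comparable length. Hence, for a step function with comparable neighbouring values, the $A_p$-condition need only be checked on blocks. The same holds for the $\BMO$-condition if the jumps are bounded. Let $E_nf$ be the step function with values $\av_{I_j}f$. This remark and Jensen's inequality show that
\begin{equation}\label{En}
\|E_nf\|_{\BMO}\lesssim\|f\|_{\BMO},\qquad\text{and}\qquad w\in A_r\ \Rightarrow\ E_nw\in A_r .
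\end{equation}

\begin{proposition}\label{crit}
Let $(m_j)$ be temperate, $1\le p<\infty$, and let $V$ be the step function with values $v_j=a_j^pm_j/\delta_j$. Then
\begin{equation}\label{disc}
\sum_im_iM_i(q)^p\lesssim\sum_jm_j\|q(t_j)\|^p,\qquad q\in\Pi_{n-1}(X),
\end{equation}
holds if and only if $p>1$, $V\in A_p$ and $X$ is a UMD-space.
\end{proposition}

\begin{proof}
Write $q(t_j)=p_n'(t_j)\delta_jz_j$, where the $z_j\in X$ can be prescribed freely, and let $f$ be the step function with values $z_j$. The right side of \eqref{disc} is $\|f\|^p_{L_p(V;X)}$. For $x\in I_i$,
\[
q(x)=\ell_i(x)q(t_i)+p_n(x)S_i(x),\qquad S_i(x)=\sum_{j\ne i}\frac{\delta_jz_j}{x-t_j}.
\]
Let $x_i$ be an endpoint of $I_i$. Lemma \ref{L2} and \eqref{pn} give
\begin{equation}\label{two}
a_i\|S_i(x_i)\|\lesssim M_i(q)\lesssim a_i\big(\|z_i\|+\max_{I_i}\|S_i\|\big).
\end{equation}

\emph{Step 1: \eqref{disc} implies $p>1$ and $V\in A_p$.} We may take $X=\R$. By \eqref{two},
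\begin{equation}\label{test}
\sum_iv_i\delta_i|S_i(x_i)|^p\lesssim\sum_jv_j\delta_j|z_j|^p.
\end{equation}
If $p=1$, unit vectors give $\sum_{i\ne j}(v_i/v_j)\,\delta_i/|t_i-t_j|\lesssim1$ for each $j$. Multiply by $\delta_j$, sum, and use $v_i/v_j+v_j/v_i\ge2$. This yields $\sum_{i\ne j}\delta_i\delta_j/|t_i-t_j|\lesssim1$. But for large $n$ the nodes in $[-\frac12,\frac12]$ contribute $\gtrsim\log n$ to this sum. Hence $p>1$.

Put $\sigma=V^{1-p'}$, and write $V(J)$, $\sigma(J)$ for integrals over $J$. Since $\delta_j\sim\delta_{j+1}$, a block $K$ of at least two cells splits into blocks $J,J'$ with $|J|\sim|J'|$. Take $f=\sigma\chi_J$. For $I_i\subset J'$ the terms of $S_i(x_i)$ have one sign, so $|S_i(x_i)|\ge\sigma(J)/|K|$. By \eqref{test} and symmetry,
\[
V(J')\sigma(J)^{p-1}\lesssim|K|^p,\qquad V(J)\sigma(J')^{p-1}\lesssim|K|^p.
\]
Multiply these and use H\"older's inequality $V(J')\sigma(J')^{p-1}\ge|J'|^p$. We get $V(J)\sigma(J)^{p-1}\lesssim|K|^p$, and likewise for $J'$. The four estimates give $V(K)\sigma(K)^{p-1}\lesssim|K|^p$. As $v_j\sim v_{j+1}$, we have $V\in A_p$.

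\emph{Step 2: if $p>1$ and $V\in A_p$, then \eqref{disc} is equivalent to}
\begin{equation}\label{EH}
\|E_nHf\|_{L_p(V;X)}\lesssim\|f\|_{L_p(V;X)}\qquad\text{for all step functions }f.
\end{equation}
As in \cite{KN}, we compare $\delta_j/(x-t_j)$ with the Hilbert transform of $\chi_{I_j}$. On $I_i$ we have $E_nHf=\sum_jh_{ij}z_j$, where $h_{ij}=\av_{I_i}H\chi_{I_j}$. Antisymmetry gives $h_{ii}=0$, and
\[
\Big|\frac{\delta_j}{x-t_j}-h_{ij}\Big|\lesssim\frac{\delta_j(\delta_i+\delta_j)}{(t_i-t_j)^2},\qquad x\in I_i,\ i\ne j.
\]
Indeed, for $|i-j|=1$ both terms on the left are bounded and the right side is $\sim1$. For $|i-j|\ge2$ we have $|y-s|\sim|t_i-t_j|$ on $I_i\times I_j$, and the mean value theorem applies. Therefore
\[
\max_{I_i}\|S_i-E_nHf\|\lesssim\big((\Gamma+\Gamma^*)\|f\|\big)_i,\qquad(\Gamma g)_i=\sum_{j\ne i}\frac{\delta_i\delta_j}{(t_i-t_j)^2}\,g_j,
\]
where $\Gamma$ acts on scalar step functions and $\Gamma^*$ is its adjoint with respect to $dx$. For $y\in I_i$ and $g\ge0$,
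\[
(\Gamma g)_i\lesssim\int\frac{\delta_i\,g(s)\,ds}{(\delta_i+|y-s|)^2}\lesssim\mathcal Mg(y).
\]
By (W3), $\Gamma$ is bounded on $L_p(V)$ and on $L_{p'}(\sigma)$. So $\Gamma+\Gamma^*$ is bounded on $L_p(V)$, and the equivalence follows from \eqref{two}.

Since $E_n$ is a contraction on $L_p(V;X)$, (W3) shows that \eqref{EH} holds for UMD-spaces. This proves sufficiency.

\emph{Step 3: if $V\in A_p$ and \eqref{EH} holds, then $X$ is a UMD-space.} Normalize $V(I)=1$; then $\sigma(I)\lesssim1$. By Chebyshev's inequality there is $c$ independent of $n$ such that $\{c^{-1}\le V\le c\}$ has measure at least $1$. Let $\chi_n$ be the indicator of this union of cells. Along a subsequence, $\chi_n\to\gamma$ weak$^*$ in $L_\infty(I)$, with $\int\gamma\ge1$.

Let $f\in C^1(I)\otimes X$ and $g\in C^1(I)\otimes X^*$. By \eqref{EH},
\[
\Big|\int\langle H(\chi_nE_nf),\chi_nE_ng\rangle\,dx\Big|\lesssim\|f\|_p\|g\|_{p'}
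\]
with unweighted norms. We have $E_nf\to f$ and $E_ng\to g$ uniformly, within fixed finite-dimensional spaces. By the scalar $L_2$-bound for $H$, omitting $E_n$ changes the left side by $o(1)$. Antisymmetry of the kernel gives
\begin{gather*}
\int\langle H(\chi_nf),\chi_ng\rangle\,dx=\iint k(y,s)\chi_n(y)\chi_n(s)\,dy\,ds,\\
k(y,s)=\frac{\langle f(s),g(y)\rangle-\langle f(y),g(s)\rangle}{2(y-s)} .
\end{gather*}
The function $k$ is bounded, and $\chi_n\otimes\chi_n\to\gamma\otimes\gamma$ weak$^*$. Hence
\[
\Big|\iint k(y,s)\gamma(y)\gamma(s)\,dy\,ds\Big|\lesssim\|f\|_p\|g\|_{p'}.
\]
Choose a Lebesgue point $x_0\in(-1,1)$ of $\gamma$ with $\gamma(x_0)>0$. Given $f\in C_c^1(\R)\otimes X$ and $g\in C^1_c(\R)\otimes X^*$, apply the last estimate to $f((\cdot-x_0)/r)$ and $g((\cdot-x_0)/r)$. After a change of variables it is the same estimate with $\gamma(x_0+r\,\cdot)$ in place of $\gamma$. Since $k$ is bounded with compact support, letting $r\to0$ gives
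\[
\gamma(x_0)^2\Big|\int_\R\langle Hf,g\rangle\,dx\Big|\lesssim\|f\|_p\|g\|_{p'}.
\]
These $f$ are dense in $L_p(\R;X)$ and these $g$ are norming. So $X$ is a UMD-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Apply \eqref{fwd} with $\nu=\mu$ and $b_j=\lambda_j^{1/p}$, and then H\"older's inequality on each cell. This proves (a). For $p<\infty$ it also shows that $\int\|q\|^pd\mu\sim\sum_j\lambda_jM_j(q)^p$.

(b) For $p<\infty$, \eqref{MZ} is therefore equivalent to \eqref{disc} with $m_j=\lambda_j$. In this case $V=V_p$, and Proposition \ref{crit} gives the assertion. For $p=\infty$, \eqref{MZ} fails by Faber's theorem that the Lebesgue constants of any system of nodes are unbounded.

(c) For $X=\R$ and $p=2$, \eqref{MZ} holds by \eqref{gauss}. Hence $2\in P(\mu)$ by (b). Let $A$ and $W$ be the step functions with values $a_j$ and $\lambda_j/\delta_j$. Then $W\sim w_n$ and
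\begin{equation}\label{rel}
V_p=A^pW=V_r^{p/r}\,W^{1-p/r},\qquad1<p,r<\infty.
\end{equation}
If $P(\mu)$ contains some $p\ne2$, take $r=2$. By (W1), $\log W\in\BMO$, which is \eqref{B}.

Conversely, assume \eqref{B}. Then \eqref{rel} and (W2) show that each $r\in P(\mu)$ is an interior point. If $1/p=(1-\theta)/r+\theta/s$ with $0<\theta<1$, then $V_p^{1/p}=V_r^{(1-\theta)/r}V_s^{\theta/s}$, and H\"older's inequality gives
\[
[V_p]_p^{1/p}\le[V_r]_r^{(1-\theta)/r}\,[V_s]_s^{\theta/s}.
\]
So $P(\mu)$ is an interval.

Finally, a weight $w\in A_r$ is doubling, and $W\sim E_nw\in A_r$ by \eqref{En}. Now (W1) gives \eqref{B}.
\end{proof}

\noindent\textbf{Remark.} Here is a measure with $P(\mu)=\{2\}$. Divide $I$ repeatedly into thirds and distribute the mass in the proportions $\frac14,\frac12,\frac14$. Adjacent intervals of one generation have masses within a factor $2$, so the limit measure is doubling. For $n=3^k$, on the middle third of $I$, $\log w_n$ differs by a uniformly bounded function from a sum of $k-1$ independent, identically distributed, nonconstant random variables. Its mean oscillation is thus of order $\sqrt k$, and \eqref{B} fails.

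\begin{proposition}\label{conv}
Let $\mu$ be doubling, $X$ a UMD-space and $p\in P(\mu)$. For every $f\in C(I;X)$, the polynomials $L_nf=\sum_jf(t_j)\ell_j$ converge to $f$ in $L_p(\mu;X)$. This applies to $p=2$ always, and to some $p>2$ under \eqref{B}.
\end{proposition}

\begin{proof}
For $q\in\Pi_{n-1}(X)$ we have $f-L_nf=(f-q)-L_n(f-q)$. Since $\sum\lambda_j=\mu(I)$, \eqref{MZ} bounds the norm of this function by $(1+C)\mu(I)^{1/p}\|f-q\|_\infty$. Now apply the Weierstrass theorem.
\end{proof}

\section{Convergence of vector-valued orthogonal series}

We use Askey's duality argument \cite{As} in both directions. The weights in the following statement will be needed for Theorem \ref{T3}.

Let $\mu$ be doubling, let $\omega(x)$ be one of the functions $1$, $1-x$, $1+x$, and put $d\nu=\omega\,d\mu$ and $\rho_j=\omega(t_j)\lambda_j$. By doubling, $\nu(J)\sim\mu(J)\max_J\omega$ for all intervals $J$. So $\nu$ is doubling and $\nu(I_j)\sim\rho_j$. By \eqref{gauss},
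\begin{equation}\label{quad}
\int q\,d\nu=\sum_j\rho_jq(t_j),\qquad q\in\Pi_{2n-2}.
\end{equation}
The nodes, the cells and the numbers $a_j$ are still those of $\mu$. Let $Q_n^\nu$ be the orthogonal projection of $L_2(\nu)$ onto $\Pi_{n-1}$, extended to $X$-valued functions by its kernel.

\begin{proposition}\label{dual}
Let $1<p<\infty$. Let $U>0$ be a function, possibly depending on $n$, and let $(U_j)$ be temperate, with
\begin{equation}\label{adm}
\av_{I_j,\nu}\big((U/U_j)^p+(U_j/U)^{p'}\big)\lesssim1.
\end{equation}
The following are equivalent.
\begin{itemize}
\item[(1)] $\|UQ_n^\nu f\|_{L_p(\nu;X)}\lesssim\|Uf\|_{L_p(\nu;X)}$ for all $n$ and $f$.
\item[(2)] $X$ is a UMD-space, and the step functions with values $(a_jU_j)^p\rho_j/\delta_j$ and $(a_j/U_j)^{p'}\rho_j/\delta_j$ belong to $A_p$ and $A_{p'}$, respectively.
\end{itemize}
\end{proposition}

\begin{proof}
All integral norms refer to $\nu$. For $q\in\Pi_{n-1}(X)$ and $r\in\Pi_{n-1}(X^*)$ put
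\[
|q|=\Big(\sum_j\rho_jU_j^p\|q(t_j)\|^p\Big)^{1/p},\qquad
|r|_*=\Big(\sum_j\rho_jU_j^{-p'}\|r(t_j)\|^{p'}\Big)^{1/p'}.
\]
By H\"older's inequality and \eqref{adm}, $U_j\av_{I_j,\nu}\|q\|\lesssim(\av_{I_j,\nu}\|Uq\|^p)^{1/p}$. With \eqref{fwd} and \eqref{adm} this gives
\[
\|Uq\|_p^p\sim\sum_j\rho_jU_j^pM_j(q)^p,
\]
and similarly for $r/U$. In particular $|q|\lesssim\|Uq\|_p$ and $|r|_*\lesssim\|r/U\|_{p'}$. By Proposition \ref{crit}, (2) is equivalent to the reverse estimates
\begin{equation}\label{both}
\|Uq\|_p\lesssim|q|,\qquad\|r/U\|_{p'}\lesssim|r|_* .
\end{equation}

Assume \eqref{both} and let $q=Q_n^\nu f$. Choose the values $r(t_j)$ so that $|r|_*=1$ and $|q|=\sum\rho_j\langle q(t_j),r(t_j)\rangle$. By \eqref{quad},
\[
\|Uq\|_p\lesssim|q|=\int\langle q,r\rangle\,d\nu=\int\langle f,r\rangle\,d\nu\le\|Uf\|_p\|r/U\|_{p'}\lesssim\|Uf\|_p .
\]

Conversely, assume (1). By duality, $\|(Q_n^\nu g)/U\|_{p'}\lesssim\|g/U\|_{p'}$ for $X^*$-valued $g$. Hence
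\[
\int\langle q,g\rangle\,d\nu=\sum_j\rho_j\langle q(t_j),Q_n^\nu g(t_j)\rangle\le|q|\,|Q_n^\nu g|_*\lesssim|q|\,\|g/U\|_{p'}.
\]
The supremum over $g$ gives the first estimate in \eqref{both}. The second follows on exchanging the roles of $X$ and $X^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Polynomials are dense in $L_p(\mu;X)$, so (1) means that the $Q_n$ are uniformly bounded. For $p>1$ apply Proposition \ref{dual} with $\omega=U=1$. For $p=1$, the last step of that proof, together with Theorem \ref{T1}(a) for the exponent $\infty$, would give \eqref{MZ}, contrary to Theorem \ref{T1}(b). The final assertion follows from Theorem \ref{T1}(c).
\end{proof}

We turn to perturbations of the measure. The next lemma combines three known devices: the Kerzman--Stein identity \cite{KS}, analytic dependence on a $\BMO$ exponent \cite{CRW}, and the use of the Christoffel--Darboux formula in Korous' theorem \cite[7.1]{Sz}. Versions of the first two are also used in \cite{AAD}.

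\begin{lemma}\label{L3}
Let $\nu_0$ be a finite measure on $I$ with positive density, let $g\in\VMO$, and suppose that $d\nu=e^gd\nu_0$ is finite. Let each function $u_n>0$ be bounded and bounded away from zero. Suppose there are $\eta,c_0>0$ such that, for all $n$, the operators $Q^{\nu_0}_{n-1},Q^{\nu_0}_n,Q^{\nu_0}_{n+1}$ have norm at most $c_0$ on $L_2(u_ne^{\pm g+f}d\nu_0)$ whenever $\|f\|_{\BMO}\le\eta$. Then the $Q_n^\nu$ are uniformly bounded on $L_2(u_n\,d\nu)$.
\end{lemma}

\begin{proof}
Fix $n$ and work in the complex space $L_2(\nu_0)$, to which adjoints refer. Let $\|\cdot\|_u$ and $\|\cdot\|_{1/u}$ denote the equivalent norms of $L_2(u_n^{\pm1}d\nu_0)$, and also the corresponding operator norms. Put
\[
T(b)=e^{b/2}Q_n^{\nu_0}e^{-b/2},\qquad S(b)=T(b)-T(-b).
\]
Then $\|T(b)\|_u$ is the norm of $Q_n^{\nu_0}$ on $L_2(u_ne^{\operatorname{Re}b}d\nu_0)$. The operator $T=T(g)$ is a projection onto $e^{g/2}\Pi_{n-1}$, and $T^*=T(-g)$. The orthogonal projection onto this space is $P=e^{g/2}Q_n^\nu e^{-g/2}$, and we have to bound $\|P\|_u$. From $PT=T$ and $TP=P$ we get, with $S=S(g)$,
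\begin{equation}\label{KS}
P(1+S)=T,\qquad(1-S)P=T^*.
\end{equation}

Take a Lipschitz function $g_1$ with $\|g_1-g\|_{\BMO}\le\varepsilon<\eta$. The map $z\mapsto S(g+z(g_1-g))$ is analytic in $|z|<\eta/\varepsilon$ and bounded there by $2c_0$. Put $S_1=S(g_1)$ and $S_2=S-S_1$. By the Schwarz lemma, $\|S_2\|_u\le4c_0\varepsilon/\eta$. Fix $\varepsilon$ and $g_1$, independently of $n$, so that this is at most $1/2$. Then $\|S_1\|_u\lesssim1$, and \eqref{KS} gives
\[
P(1+S_2)=T-PS_1,\qquad(1-S_2)PS_1=T^*S_1+S_1PS_1 .
\]
It therefore suffices to show that $\|S_1PS_1\|_u\lesssim1$.

Let $\pi_k$ be the orthonormal polynomials of $\nu_0$, $\xi=\int x\pi_n\pi_{n-1}d\nu_0\in(0,1]$, and $\Phi=|\pi_{n-1}|+|\pi_n|$. By the Christoffel--Darboux formula, $S_1$ has the kernel
\[
2\xi\,\frac{\pi_n(x)\pi_{n-1}(y)-\pi_{n-1}(x)\pi_n(y)}{x-y}\,\sinh\frac{g_1(x)-g_1(y)}2,
\]
whose modulus is $\lesssim\xi\,\Phi(x)\Phi(y)$. In $L_2(\nu_0)$ the operator $P$ is a contraction and $\Phi$ has norm at most $2$. Hence
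\[
\|S_1PS_1\|_u\lesssim\xi^2\|\Phi\|_u\|\Phi\|_{1/u}.
\]
For $k\in\{n-1,n\}$, the projections $\Delta_k=Q_{k+1}^{\nu_0}-Q_k^{\nu_0}$ are uniformly bounded for $\|\cdot\|_u$. Indeed, the hypothesis with $f=g_1-g$ covers the weight $u_ne^{g_1}\sim u_n$. Now
\[
\|\pi_k\|_u\|\pi_k\|_{1/u}=\|\Delta_k\|_u,\qquad
\xi\,\|\pi_k\|_u\|\pi_l\|_{1/u}=\|\Delta_k\,x\,\Delta_l\|_u\quad\text{if }\{k,l\}=\{n-1,n\}.
\]
Thus $\xi\|\Phi\|_u\|\Phi\|_{1/u}\lesssim1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $g=\log h$, and let $\mu_0$ be the measure obtained for $h=1$.

\emph{Step 1: preliminaries.} Call a positive function $r$, possibly depending on $n$, \emph{negligible} if $r^s\in A_2$ for every real $s$. By Jensen's inequality $r^s$ then belongs to every $A_p$. If $V\in A_p$ and $\theta=1/(1+\eta)$, with $\eta$ from (W2), then
\[
Vr=(V^{1+\eta})^\theta\,(r^{1/(1-\theta)})^{1-\theta}\in A_p
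\]
by H\"older's inequality. So negligible factors do not affect membership in $A_p$.

The function $g$ is the sum of a bounded function and one of arbitrarily small $\BMO$-norm. By (W2) and \eqref{En}, both $e^g$ and $e^{E_ng}$ are negligible. The densities of $\mu_0$ and $(1\mp x)\mu_0$ are in $A_\infty$. Hence so is that of $\mu$, and $\mu$ is doubling.

Let $\nu_0$ be one of $\mu_0$, $(1\mp x)\mu_0$. The reverse H\"older inequality for its density and the John--Nirenberg inequality give $\eta>0$ such that, for all intervals $J$,
\begin{equation}\label{JN}
\av_{J,\nu_0}\exp|b-\av_Jb|\lesssim1\qquad\text{if }b=\pm g+f,\ \|f\|_{\BMO}\le\eta.
\end{equation}
By \eqref{geom}, the cells $I_i$ and $I_j$ lie in an interval of length $\lesssim(1+|i-j|)^2\min(\delta_i,\delta_j)$. Therefore
\begin{equation}\label{temp}
|\av_{I_i}b-\av_{I_j}b|\lesssim\|b\|_{\BMO}\log(2+|i-j|).
\end{equation}

For a doubling measure, let $R$ be the step function with values
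\[
n^{-1}\lambda_j(1-t_j^2)\,p_n'(t_j)^2 .
\]
Thus $R\sim V_2\varphi_n$, where $\varphi_n=\varphi+1/n$. Since $\log V_2\in\BMO$, \eqref{temp} shows that the values of $R$ are temperate. For the generalized Jacobi measure $\mu_0$ it is known that $R\sim1$; this is the product of the estimates for $\lambda_j$ and $p_n'(t_j)^2$ in \cite[Lemma 2.5, the first lemma of Section 2.2]{VX}. We shall show that for $\mu$ the function $R$ is negligible.

\emph{Step 2: a class of weights invariant under $R$.} Put
\[
\tau(x)=\Big(\frac{1-x+n^{-2}}{1+x+n^{-2}}\Big)^{1/2}.
\]
For $\omega=1\mp x$, the numbers occurring in Proposition \ref{dual} satisfy
\begin{equation}\label{tau}
a_j^2\rho_j/\delta_j\sim R\,\tau^{\pm1}\quad\text{on }I_j.
\end{equation}
Let $\mathcal U$ be the class of sequences $u=(u_n)$ of positive measurable functions such that
\[
u\tau\in A_2,\qquad u/\tau\in A_2,\qquad u_n(x)\lesssim(1+nd(x,y))^\kappa u_n(y)\ \text{ for some }\kappa.
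\]
This class contains $u=1$. It is invariant under $u\mapsto1/u$ and under shifting the index $n$ by one.

Let $u\in\mathcal U$, $\nu_0=(1\mp x)\mu_0$ and $\nu=(1\mp x)\mu$. We apply Proposition \ref{dual} first to $\mu_0$, with its own nodes and cells. Take $X=\R$, $p=2$ and
\[
U^2=u_ne^b,\qquad U_j^2=u_n(t_j)\exp(\av_{I_j}b),
\]
with $b$ as in \eqref{JN}; here $f$ may depend on $n$. The hypotheses on $U$ hold by \eqref{JN} and \eqref{temp}. By \eqref{tau} and $R\sim1$, condition (2) follows if $ue^{E_nb}\tau$ and $ue^{E_nb}/\tau$ are in $A_2$. For small $\eta$ this is true by (W2) and \eqref{En}, since $e^{E_ng}$ is negligible. So the $Q_n^{\nu_0}$ are bounded on $L_2(u_ne^bd\nu_0)$, uniformly in $n$ and $f$. Using the shifted sequences we get the same for $Q^{\nu_0}_{n\pm1}$.

By Lemma \ref{L3}, the $Q_n^\nu$ are uniformly bounded on $L_2(u_nd\nu)$. Now apply Proposition \ref{dual} to $\mu$, with $U^2=u_n$ and $U_j^2=u_n(t_j)$. From here on, $R$ and the cells are those of $\mu$. By \eqref{tau}, the two choices of $\nu$ give $uR\tau\in A_2$ and $uR/\tau\in A_2$. We have proved that
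\[
u\in\mathcal U\quad\Longrightarrow\quad uR\in\mathcal U .
\]
Hence $R^k\in\mathcal U$ for all $k\ge1$, and $R^k=(R^k\tau)^{1/2}(R^k/\tau)^{1/2}\in A_2$. It follows that $R$ is negligible.

\emph{Step 3: the exponents.} By \eqref{JN}, $\mu(I_j)\sim\exp(\av_{I_j}g)\,\mu_0(I_j)$. Hence
\[
W\sim e^{E_ng}\,W_0,\qquad W_0=(1-x+n^{-2})^\alpha(1+x+n^{-2})^\beta\prod_i(|x-s_i|+n^{-1})^{\gamma_i}.
\]
By \eqref{rel}, $V_p\sim(R/\varphi_n)^{p/2}W^{1-p/2}$. After removal of the negligible factors, $p\in P(\mu)$ if and only if $W_0^{1-p/2}\varphi_n^{-p/2}\in A_p$. A product of powers $(|x-s|+\varepsilon_n)^a$, with distinct centres $s\in I$ and $0<\varepsilon_n\to0$, is uniformly in $A_p$ exactly when each exponent lies in $(-1,p-1)$. Here the exponents are
\[
\alpha\big(1-\tfrac p2\big)-\tfrac p4,\qquad\beta\big(1-\tfrac p2\big)-\tfrac p4,\qquad\gamma_i\big(1-\tfrac p2\big).
\]
The resulting inequalities are those of the theorem.
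\end{proof}

\section{Interpolation at arbitrary nodes}

A family of functions $F$ is \emph{bounded in measure} on $\Omega$ if
\[
\sup_F|\{x\in\Omega:\|F(x)\|>K\}|\to0\qquad(K\to\infty).
\]
This property is preserved by sums, by products with scalar families having it, and by limits in measure. For a scalar measure $\rho$ we write $H\rho(x)=\text{p.v.}\int(x-t)^{-1}d\rho(t)$ and use the classical weak type estimate
\begin{equation}\label{kolm}
|\{|H\rho|>K\}|\lesssim\|\rho\|/K .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: removing the nodes.} By the Banach--Steinhaus theorem for operators into $L_0(\Omega;X)$, the functions $L_nf$ with $n\ge1$, $\|f\|_\infty\le1$ are bounded in measure on $\Omega$. Let $\omega_n$ be a multiple of $\prod_{t\in T_n}(x-t)$, and let $\sigma_n$ have mass $1/|\omega_n'(t)|$ at $t\in T_n$. Choose the multiple so that $\sigma_n$ is a probability measure. With $\epsilon_n=\operatorname{sgn}\omega_n'$, Lagrange's formula reads
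\begin{equation}\label{lag}
L_nf=\omega_n\,H(\epsilon_nf\sigma_n).
\end{equation}
Data of norm at most $1$ on $T_n$ extend to continuous functions of norm at most $1$. So the functions $\omega_nH(f\sigma_n)$, $\|f\|_\infty\le1$, are bounded in measure on $\Omega$, for $X$-valued and hence also for scalar $f$. By this and \eqref{kolm}, the same is true of
\[
\omega_n=x\,\omega_nH\sigma_n-\omega_nH(t\sigma_n)\qquad\text{and}\qquad1/\omega_n=H(\epsilon_n\sigma_n).
\]
Consequently it is true of the functions $H(f\sigma_n)$, $\|f\|_\infty\le1$.

Pass to a subsequence with $\sigma_n\to\sigma$ weak$^*$. For $f\in C^1(I)\otimes X$,
\[
H(f\sigma_n)(x)-f(x)H\sigma_n(x)=\int\frac{f(t)-f(x)}{x-t}\,d\sigma_n(t)
\]
converges almost everywhere to the same expression with $\sigma$. Using \eqref{kolm} for $H\sigma_n$ and $H\sigma$, we see that the functions $H(f\sigma)$, $\|f\|_\infty\le1$, are bounded in measure on $\Omega$. By approximation in $L_1(\sigma)$ and \eqref{kolm}, we may admit here all Borel functions $f$ with finite-dimensional range and $\|f\|\le1$.

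The absolutely continuous part of $\sigma$ has positive density almost everywhere on $\Omega$. Otherwise there is a compact $Z\subset\Omega$ with $|Z|>0=\sigma(Z)$. Take continuous $0\le f_k\le1$ with $f_k=1$ on $Z$ and $\int f_kd\sigma\to0$. Choose $n_k$ so that $\int f_kd\sigma_{n_k}\to0$ and $L_{n_k}f_k\to1$ in measure on $Z$. Since the $\omega_n$ are bounded in measure, \eqref{lag} and \eqref{kolm} give $L_{n_k}f_k\to0$ in measure on $Z$, a contradiction.

Hence there is a Borel set $G\subset\Omega$ with $|G|>0$ and $\chi_G\,dx\le c\,d\sigma$. It follows that the functions $H(\chi_Gf)$, with $f\in L_\infty\otimes X$ and $\|f\|_\infty\le1$, are bounded in measure on $G$.

\emph{Step 2: passing to the circle.} Let $m$ be normalized measure on $\T$. Let $F$ be an $X$-valued trigonometric polynomial with $\|F\|_\infty\le1$, and $\widetilde F$ its conjugate function. Plancherel's theorem, applied to each frequency, shows that as $N\to\infty$
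\[
H\big(\chi_GF(N\,\cdot)\big)-\pi\chi_G\widetilde F(N\,\cdot)-\widehat F(0)H\chi_G\longrightarrow0\quad\text{in }L_2(\R;X).
\]
Moreover $|\{x\in G:\|\widetilde F(Nx)\|>K\}|\to|G|\,m\{\|\widetilde F\|>K\}$. So these functions $\widetilde F$ are bounded in measure on $\T$. By Fej\'er means this extends to all $F\in L_\infty(\T)\otimes X$ with $\|F\|_\infty\le1$.

\emph{Step 3: from measure to norm.} Let $F\in L_\infty(\T)\otimes X$ with $\|F\|_1\le1$. The Calder\'on--Zygmund decomposition at height $K>1$, which is valid in any Banach space, gives $F=F_1+F_2$. Here $\|F_1\|_\infty\le2K$, and the integral of $\|\widetilde F_2\|$ outside a set of measure $\lesssim1/K$ is $\lesssim1$. By Step 2, the functions $\widetilde F$ with $\|F\|_1\le1$ are therefore bounded in measure. In particular there is $K_0$ with
\begin{equation}\label{quarter}
m\{\|\widetilde F\|>K_0\|F\|_1\}<1/4,\qquad F\in L_\infty(\T)\otimes X.
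\end{equation}

We now use Stein's randomization \cite{St}. Suppose that $a=m\{\|\widetilde F\|>s\}>0$, and let $N=\lceil1/a\rceil\le2/a$. Put $\Phi=\sum_{k=1}^N\epsilon_kF(\cdot+\theta_k)$, with independent random signs $\epsilon_k$ and independent uniform $\theta_k\in\T$. Fix $x$. With probability at least $1-1/e>1/2$, some term $\widetilde F(x+\theta_k)$ has norm greater than $s$. In that case $\|\widetilde\Phi(x)\|>s$ for at least half of the choices of signs. So some realization satisfies $m\{\|\widetilde\Phi\|>s\}>1/4$. By \eqref{quarter}, $s\le K_0N\|F\|_1$, and hence
\begin{equation}\label{weak}
m\{\|\widetilde F\|>s\}\le2K_0\|F\|_1/s .
\end{equation}

The rest is the usual sharp function argument. Let $\psi=\|\widetilde F\|^{1/2}$. For an arc $J$, write $F=F'+F''$ with $F'=F\chi_{3J}$. By \eqref{weak},
\[
\av_J\|\widetilde{F'}\|^{1/2}\lesssim(\av_{3J}\|F\|)^{1/2}.
\]
By the smoothness of the kernel, the oscillation of $\widetilde{F''}$ on $J$ is $\lesssim\inf_J\mathcal M\|F\|$. Thus the sharp maximal function satisfies $\psi^\#\lesssim(\mathcal M\|F\|)^{1/2}$. Also $\|\psi\|_1\lesssim\|F\|_1^{1/2}$ by \eqref{weak}. The Fefferman--Stein inequality $\|\psi\|_4\lesssim\|\psi^\#\|_4+\|\psi\|_1$ (see \cite[ch.~II]{GR}) now gives $\|\widetilde F\|_2\lesssim\|F\|_2$. So $X$ is a UMD-space.
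\end{proof}

\noindent\textbf{Remark.} The proof of Proposition \ref{conv} uses only \eqref{MZ}. By Theorem \ref{T4}, inequality \eqref{MZ} therefore forces $X$ to be a UMD-space for every finite measure on $I$ that is not purely singular, whether it is doubling or not.

\end{document}
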